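\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CVD}{\mathsf{CVD}}
\newcommand{\MCVD}{\overline{\mathsf{CVD}}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}
\newcommand{\tX}{\widetilde X}

\title{Near-Optimal Construction of Higher-Order Color Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ colored points in the plane, the order-$k$ color Voronoi diagram subdivides the plane according to the $k$ nearest distinct colors. Bae, Oliver and Papadopoulou [SoCG 2025] proved that it has $O(k(n-k))$ vertices and constructed it in $O(k^2n+n\log n)$ time. Their algorithm builds every order from $1$ to $k$, so its quadratic dependence on $k$ cannot be avoided.

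We construct the order-$k$ diagram directly, in $O(k(n-k)\log n)$ expected time. For every $k$, this is within one logarithmic factor of the worst-case output size. The algorithm partitions the colors into buckets, computes diagrams of logarithmic order for each pair of buckets, and recovers the full diagram by a sweep around each site. Its output is always correct, and it also builds the maximal diagram, which is defined by the $k$ farthest colors.

We further give a deterministic algorithm with running time $nk^{1+o(1)}\log^2 n$, and we extend the randomized algorithm to smooth, strictly convex distance functions.
\end{abstract}

\section{Introduction}

The order-$k$ Voronoi diagram of a planar point set records the $k$ nearest sites of every location. In many applications the sites belong to categories, such as types of facilities or components of a shape, and only the nearest site of each category matters. Modeling categories by colors leads to the following diagrams.

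\begin{definition}[Order-$k$ color Voronoi diagrams \cite{BOP25}]
Let $P$ be a set of $n$ sites in the plane, partitioned into nonempty color classes $P_1,\dots,P_m$. Put
\[
d_c(x)=\min_{p\in P_c}\|x-p\|,\qquad \bar d_c(x)=\max_{p\in P_c}\|x-p\|.
\]
For $1\le k\le m-1$, the \emph{minimal} diagram $\CVD_k$ subdivides the plane by the set of $k$ colors with the smallest values $d_c(x)$. The \emph{maximal} diagram $\MCVD_k$ subdivides it by the set of $k$ colors with the largest values $\bar d_c(x)$.
\end{definition}

When all colors are distinct, $\CVD_k$ is the ordinary order-$k$ Voronoi diagram. When $k=m-1$, the minimal diagram is the farthest color Voronoi diagram, used in shape matching and facility location \cite{HKS93,AHI01}, and the maximal diagram is the Hausdorff Voronoi diagram \cite{EGS89}.

For uncolored sites, Lee \cite{Lee82} gave an algorithm that builds orders $1,\dots,k$ in turn and takes $O(k^2n\log n)$ time. A long line of work removed the quadratic dependence on $k$ \cite{CE87,ABMS98,Ram99,Cha00}, ending with the optimal $O(k(n-k)+n\log n)$ expected time of Chan, Cheng and Zheng \cite{CCZ24}. The fastest of these algorithms reduce to small subproblems by using the fact that a relevant disk contains only about $k$ sites. With colors this fails, since a disk that contains $k$ colors may contain almost all of $P$.

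Bae, Oliver and Papadopoulou \cite{BOP25} showed that $\CVD_k$ and $\MCVD_k$ together have at most $4k(n-k)-2n$ vertices, and that this bound is attained. They extended Lee's iteration to colors and obtained a running time of $O(k^2n+n\log n)$. Their subsequent algorithm for abstract color Voronoi diagrams \cite{BOP26} is also iterative. For the extreme order $k=m-1$, the minimal diagram can be built in $O(nm\log n)$ time \cite{HKS93,AHI01}. To our knowledge, the iteration remains the best published method for general $k$. This leaves the following question:
\begin{center}
\emph{Can an order-$k$ color Voronoi diagram be built in time nearly linear in its worst-case size?}
\end{center}
We answer it affirmatively for all $k$ and for both kinds of diagram.

\subsection{Our Results}

Write $\hat k=\min\{k,n-k\}$, so that $n\hat k=\Theta(k(n-k))$. Our main result is a Las Vegas algorithm.

\begin{theorem}[Informal statement of Theorem~\ref{thm:rand}]
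Both $\CVD_k$ and $\MCVD_k$ can be constructed in $O(k(n-k)\log n)$ expected time.
\end{theorem}

For $\log n\le k\le n/2$, this saves a factor of $k/\log n$ over \cite{BOP25}. For the farthest color Voronoi diagram it gives $O(m(n-m+1)\log n)$, which improves on $O(nm\log n)$ when $n-m=o(n)$. Randomization is not needed to break the quadratic bound.

\begin{theorem}[Informal statement of Theorem~\ref{thm:det}]
Both diagrams can be constructed deterministically in $n\hat k^{1+o(1)}\log^2n$ time.
\end{theorem}

The randomized algorithm also applies beyond the Euclidean metric. Below, $\alpha$ is the inverse Ackermann function.

\begin{theorem}[Informal statement of Theorem~\ref{thm:convex}]
Under a smooth, strictly convex distance function, both diagrams can be constructed in $O(k(n-k)\alpha(n)\log^2n)$ expected time.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
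Reference & Distance & Time & Type\\
\midrule
\cite{BOP25} & Euclidean & $O(k^2n+n\log n)$ & Deterministic\\
Theorem~\ref{thm:rand} & Euclidean & $O(n\hat k\log n)$ & Las Vegas\\
Theorem~\ref{thm:det} & Euclidean & $n\hat k\,2^{O(\sqrt{\log\hat k})}\log^2n$ & Deterministic\\
\midrule
\cite{BOP25} & Smooth convex & $O(k^2n+n\log n)$ & Randomized\\
Theorem~\ref{thm:convex} & Smooth, strictly convex & $O(n\hat k\,\alpha(n)\log^2n)$ & Las Vegas\\
\bottomrule
\end{tabular}
\caption{Time to construct the order-$k$ diagrams. Their worst-case size is $\Theta(n\hat k)$.}
\end{table}

\subsection{Technical Novelties}

\textbf{Reduction to logarithmic order.}
An edge of $\CVD_k$ is witnessed by a disk that passes through two sites and contains $k-1$ colors. Partition the colors at random into about $k/\log n$ buckets. The disk then contains only $O(\log n)$ colors from the buckets of its two sites. Hence the two sites define an edge in a diagram of order $O(\log n)$ for those two buckets, and at such orders the iterative algorithm is cheap. Running it on all pairs of buckets gives $O(nk)$ candidate pairs of sites.

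Random buckets of colors, each handled by a black-box structure, are used by Chen et al.\ \cite{CNX26} to answer approximate queries for $k$ neighbors of distinct colors. Sampling colors also underlies \cite{CHN20,BOP25}. Here the buckets must serve every point of the plane at once and must give exact answers.

\textbf{A sweep that certifies its input.}
We trace the edges of each site separately, as a level in a planar arrangement. This step follows Chazelle and Edelsbrunner \cite{CE87} and the level tracing of Edelsbrunner and Welzl \cite{EW86}. The closest colored precedent is the algorithm of Huttenlocher, Kedem and Sharir \cite{HKS93}, which processes every pair of colors and then takes an envelope around each site.

Our sweep sees only the candidates. We prove that a missing site can affect the answer only if some bucket is visibly overloaded. One counter per bucket therefore certifies correctness.

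\textbf{Bootstrapping a deterministic partition.}
A good partition could be found by conditional expectations if the diagram were already known. We break this circularity by raising the order in a small number of large steps. The diagram of order $j$ gives a coarse partition that remains balanced somewhat beyond order $j$. We refine its parts recursively, at a much smaller order.

\subsection{Notations}

The color of a site $p$ is $\chi(p)$. We assume that no three sites are collinear and no four are cocircular. We work on a real RAM, and logarithms are to base $2$. A diagram is output as a planar subdivision in which every edge is labeled with its two defining sites. Thus every edge records the two colors exchanged across it.

A \emph{range} is an open disk, the open exterior of a circle, or an open halfplane. A range \emph{contains a color} if it contains a site of that color. For a set $A$ of colors, $n_A$ is the number of sites with colors in $A$. Appendix~\ref{app:tools} states the known results that we use.

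\section{Randomized Algorithms for Color Voronoi Diagrams}\label{sec:rand}

We first describe the two diagrams as seen from one site. We then show how buckets supply the few other sites that matter to it.

\subsection{The Level of a Site}

Fix a site $p$. For a unit vector $u$, a point $q\ne p$ and a real number $\kappa$, define
\[
f_q(u)=\frac{2\langle u,q-p\rangle}{\|q-p\|^2},\qquad
D_p(u,\kappa)=\{q\ne p: f_q(u)>\kappa\}.
\]
For $\kappa>0$, this is the disk with center $p+u/\kappa$ and boundary through $p$. For $\kappa<0$, it is the exterior of the circle with center $p+u/\kappa$ through $p$. For $\kappa=0$, it is a halfplane. Every range with $p$ on its boundary has this form.

For a color $c\ne\chi(p)$, let $F_c(u)=\max_{q\in P_c}f_q(u)$. Let $F_0(u)$ be the same maximum over the other sites of $p$'s own color, or $-\infty$ if there are none. Let $K(u)$ be the $k$-th largest of the values $F_c(u)$ with $c\ne\chi(p)$. Define
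\[
G(u)=\max\{F_0(u),K(u)\},\qquad X(u)=\{c\ne\chi(p):F_c(u)>G(u)\}.
\]
We call $G$ the \emph{level} of $p$, and we add a subscript $p$ when the site varies. The set $X(u)$ consists of the colors contained in $D_p(u,G(u))$, and $|X(u)|\le k-1$. The levels determine both diagrams.

\begin{lemma}\label{lem:edges}
The union of the edges and vertices of $\CVD_k$ is the set of centers of the ranges $D_p(u,G_p(u))$ with $G_p(u)=K_p(u)>0$. The same holds for $\MCVD_k$ with $G_p(u)=K_p(u)<0$.
\end{lemma}

Call $u$ a \emph{turning direction} of $p$ if two of the functions $F_0$ and $F_c$, $c\neq\chi(p)$, attain the value $G(u)$. By continuity, $X$ is constant between consecutive turning directions. At a turning direction, $X$ is a subset of its value on either side.

\begin{lemma}\label{lem:turns}
The sites have at most $36n\hat k$ turning directions in total.
\end{lemma}

\subsection{Color Bucketing}

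\begin{definition}[Shallow pair]
Let $A$ be a set of colors. Two sites $p,q$ with distinct colors in $A$ form a \emph{$j$-shallow pair of $A$} if some range has $p$ and $q$ on its boundary, contains neither $\chi(p)$ nor $\chi(q)$, and contains at most $j$ colors of $A$.
\end{definition}

Algorithm~\ref{alg:main} gives each site $p$ a list $L_p$ of candidates. Define $\tF_c,\tF_0,\tG,\tX$ in the same way as $F_c,F_0,G,X$, but using only the sites in $L_p$. An empty maximum is $-\infty$.

\begin{algorithm}[ht]
\caption{Order-$k$ diagrams from a partition of the colors}\label{alg:main}
\begin{algorithmic}[1]
\Require Sites $P$, order $k\le m-1$, nonempty buckets $B_1,\dots,B_b$ partitioning the colors, integer $t\ge1$
\Ensure $\CVD_k$ and $\MCVD_k$, or failure
\For{$1\le i\le j\le b$}
\State For every $2t$-shallow pair $\{p,q\}$ of $B_i\cup B_j$, add $q$ to $L_p$ and $p$ to $L_q$
\EndFor
\For{each site $p$}
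\State\label{line:own} Add to $L_p$ the neighbors of $p$ in the nearest and farthest Voronoi diagrams of $P_{\chi(p)}$
\State Sweep $u$ around the unit circle, maintaining $\tG(u)$ and $\tX(u)$
\State \textbf{Fail} as soon as $\tG(u)=-\infty$ or $|\tX(u)\cap B_i|>t$ for some $i$
\EndFor
\State \Return the edges given by Lemma~\ref{lem:edges}, with $\tG_p$ in place of $G_p$
\end{algorithmic}
\end{algorithm}

The next lemma is the main step. Its hypothesis involves only the computed functions, so the algorithm can test it.

\begin{lemma}[Certification]\label{lem:cert}
Fix $p$, $u$ and a real number $\theta\ge F_0(u)$. Suppose that every bucket has at most $t$ colors $c\neq\chi(p)$ with $\tF_c(u)>\theta$. Then $\tF_c(u)=F_c(u)$ for every $c\neq\chi(p)$ with $F_c(u)\ge\theta$. If moreover $\theta=G(u)$ or $\theta=\tG(u)$, then $\tG(u)=G(u)$ and $\tX(u)=X(u)$.
\end{lemma}

Call the partition \emph{$t$-good} if $|X_p(u)\cap B_i|\le t$ for all $p$, $u$ and $i$.

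\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} succeeds if and only if the partition is $t$-good, and its output is then correct. The lists have total size $O(btn)$. On any partition, the algorithm can be implemented in
\[
O\big(bn(t^2+\log n)+(bt+k)n\log n\big)
\]
expected time, or in $O((bt^2+k)n\log n)$ deterministic time.
\end{lemma}

A random partition with $b=\lceil k/\log n\rceil$ and $t=O(\log n)$ is $t$-good with probability at least $1/2$. This gives the following theorem for $k\le n/2$. Appendix~\ref{app:rand} contains the proofs, and Appendix~\ref{app:large} treats $k>n/2$.

\begin{theorem}\label{thm:rand}
Given $n$ sites in general position with $m$ colors and an integer $1\le k\le m-1$, a Las Vegas algorithm constructs $\CVD_k$ and $\MCVD_k$ in $O(k(n-k)\log n)$ expected time.
\end{theorem}

\section{Deterministic Algorithms for Color Voronoi Diagrams}\label{sec:det}

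We now compute a good partition without randomness. The recursion uses the following property.

\begin{definition}[Balanced partition]
A partition of a color set $A$ is \emph{$(\ell,t)$-balanced} if every range that contains at most $\ell$ colors of $A$ contains at most $t$ colors of each bucket.
\end{definition}

An $(\ell,t)$-balanced partition is $t$-good for every order up to $\ell$. The next lemma shows that one run of Algorithm~\ref{alg:main} also tells us how to split the colors for slightly larger orders.

\begin{lemma}[Splitting]\label{lem:split}
Suppose that Algorithm~\ref{alg:main} has succeeded at order $j$ on the sites with colors in $A$. For any integer $g\ge1$, we can split $A$ into $g$ parts in $O(gjn_A\log n)$ deterministic time so that the following holds for all integers $\Delta\ge0$. A range that contains at most $j+\Delta$ colors of $A$ contains at most
\[
2j/g+\log(37gn^2)+\Delta+1
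\]
colors of each part.
\end{lemma}

For the target order $k$, fix
\[
g=8\cdot2^{\lceil\sqrt{\log k}\rceil},\qquad
\lambda=\lceil\log(37gn^2)\rceil=O(\log n),\qquad t=g\lambda.
\]
Algorithm~\ref{alg:balance} reaches order $\ell$ in at most $g$ steps. Each step makes recursive calls at order about $5\ell/g$ on disjoint sets of colors.

\begin{algorithm}[ht]
\caption{$\textsc{Balance}(A,\ell)$}\label{alg:balance}
\begin{algorithmic}[1]
\Ensure An $(\ell,t)$-balanced partition of $A$
\If{$\ell\le t$} \Return $\{A\}$ \EndIf
\If{$|A|\le\ell+1$} \Return any partition into $\lceil|A|/t\rceil$ buckets of size at most $t$ \EndIf
\State $\Delta\gets\lceil\ell/g\rceil$, \quad $\ell'\gets\lfloor5\ell/g\rfloor$, \quad $j\gets\Delta$, \quad $\Pi\gets\textsc{Balance}(A,\ell')$
\While{$j<\ell$}
\State Run Algorithm~\ref{alg:main} on the colors of $A$ with order $j$, partition $\Pi$ and threshold $t$
\State Split $A$ into $A_1,\dots,A_g$ by Lemma~\ref{lem:split}, and discard empty parts
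\State $\Pi\gets\bigcup_i\textsc{Balance}(A_i,\ell')$, \quad $j\gets j+\Delta$
\EndWhile
\State \Return $\Pi$
\end{algorithmic}
\end{algorithm}

The recursion has depth $O(\sqrt{\log k})$ and loses a constant factor at each level. Appendix~\ref{app:det} gives the analysis.

\begin{theorem}\label{thm:det}
For the input of Theorem~\ref{thm:rand}, a deterministic algorithm constructs $\CVD_k$ and $\MCVD_k$ in $O\big(n\hat k\,2^{O(\sqrt{\log\hat k})}\log^2n\big)$ time.
\end{theorem}

\section{Conclusion}

A color Voronoi diagram of any order can be built within a logarithmic factor of its worst-case size. We do not reach the bound $O(k(n-k)+n\log n)$ that is known for uncolored sites \cite{CCZ24}. Reaching it would also remove the logarithm from the classical $O(nm\log n)$ bound for farthest color Voronoi diagrams.

Two other questions remain. One is whether the deterministic overhead can be made polylogarithmic. The other is whether a similar bound holds for abstract color Voronoi diagrams \cite{BOP26}, where our sweep around a site has no direct counterpart.

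\appendix

\section{Standard Tools}\label{app:tools}

\begin{theorem}[\cite{BOP25}]\label{thm:bop}
Consider $N$ colored sites in general position, and let $j$ be less than the number of colors. The following hold under the Euclidean metric, and under any smooth convex distance function of constant description complexity.
\begin{enumerate}
\item $\CVD_j$ and $\MCVD_j$ have at most $4j(N-j)-2N$ vertices in total. Suppose a range passes through three sites of distinct colors, contains none of these colors, and contains $j-1$ or $j-2$ other colors. Then its center is a vertex of $\CVD_j$ if the range is a disk, and of $\MCVD_j$ if it is an exterior.
\item The minimal and maximal diagrams of orders $1,\dots,j$ can be computed in $O(j^2N+N\log N)$ expected time, or in $O(j^2N\log N)$ worst-case time.
\end{enumerate}
\end{theorem}

The next result is the dual form of the dynamic convex hull with tangent queries.

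\begin{theorem}[\cite{BJ02}]\label{thm:bj}
A set of at most $n$ lines can be maintained under insertions and deletions in $O(\log n)$ amortized time, so that the intersections of a query line with the upper, or lower, envelope can be found in $O(\log n)$ time.
\end{theorem}

We also use the lifting $x\mapsto(x,\|x\|^2)$, which turns ranges into halfspaces. Counting the faces of the lifted convex hull gives the following. Among $s\ge2$ sites, at most $2s-4$ empty ranges pass through three sites, and at most $3s$ pairs of sites lie on the boundary of an empty range.

\section{Missing Proofs in Section~\ref{sec:rand}}\label{app:rand}

\subsection{Counting and Listing}

Call a range \emph{bichromatic} if it passes through three sites that have exactly two colors among them, and it contains neither of these colors. We begin with a Clarkson--Shor bound \cite{CS89}, applied to colors as in \cite{BOP25}.

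\begin{lemma}\label{lem:cs}
A color set $A$ has at most $3e(j+2)n_A$ pairs that are $j$-shallow. At most $2e(j+2)n$ bichromatic ranges contain at most $j$ colors. There are at most $2(m-1)(n-m)$ bichromatic ranges in all.
\end{lemma}

\begin{proof}
Keep each color of $A$ independently with probability $\pi=1/(j+2)$. Fix a $j$-shallow pair and a range that witnesses it. With probability at least $\pi^2(1-\pi)^j\ge\pi^2/e$, both of its colors are kept and the range contains no kept site. The expected number of pairs on empty ranges of the sample is at most $3\pi n_A$. This proves the first bound. The second follows in the same way by counting empty ranges through three sites.

A bichromatic range with colors $c,c'$ is empty for $P_c\cup P_{c'}$. So the total number is at most
\[
\sum_{c<c'}\big(2|P_c|+2|P_{c'}|-4\big)=2(m-1)(n-m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:list}
The $j$-shallow pairs of $A$ can be listed without repetition in $O((j+1)^2n_A+n_A\log n)$ expected time, or in $O((j+1)^2n_A\log n)$ worst-case time.
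\end{lemma}

\begin{proof}
We claim that these are exactly the pairs that define an edge in a minimal or maximal diagram of $A$ of order at most $j+1$. An edge of such a diagram gives a witness directly.

Conversely, let $D_p(u,f_q(u))$ witness $\{p,q\}$. At most one further site $r$ lies on its boundary. If there is one, then $f_r-f_q$ changes sign at $u$, and we move $u$ slightly so that $f_r(u)<f_q(u)$. We may also arrange that $f_q(u)\ne0$. The new range contains the same sites as before, and only $p$ and $q$ lie on its boundary. If it contains $j'\le j$ colors of $A$, its center lies on an edge defined by $p,q$ in a diagram of order $j'+1$.

We compute these diagrams by Theorem~\ref{thm:bop} and remove repeated pairs by radix sort.
\end{proof}

Apply the claim in this proof with $j=0$ to a single class $P_c$, giving its sites distinct colors. It shows that every site attaining $F_0(u)$ is a neighbor of $p$ in the nearest or farthest Voronoi diagram of $P_{\chi(p)}$. Hence line~\ref{line:own} of Algorithm~\ref{alg:main} guarantees $\tF_0=F_0$. This line adds $O(n)$ entries and takes $O(n\log n)$ time in total.

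\begin{proof}[Proof of Lemma~\ref{lem:edges}]
A point $x$ lies on an edge or vertex of $\CVD_k$ exactly when the $k$-th and $(k+1)$-st smallest values $d_c(x)$ are equal. Call their common value $\rho$. It is positive because the sites are distinct. Equivalently, at most $k-1$ colors have $d_c(x)<\rho$, and at least $k+1$ have $d_c(x)\le\rho$.

Let $p$ be any site at distance $\rho$ from $x$, and write $x=p+u/\kappa$ with $\kappa=1/\rho$. Then $p$ is nearest to $x$ in its own color exactly when $F_0(u)\le\kappa$. For any other color $c$, we have $d_c(x)<\rho$ exactly when $F_c(u)>\kappa$, and $d_c(x)=\rho$ exactly when $F_c(u)=\kappa$. So the condition above holds if and only if some site $p$ satisfies $\kappa=K(u)\ge F_0(u)$.

For $\MCVD_k$, take $\kappa=-1/\rho$ and use the fact that $\bar d_c(x)>\rho$ exactly when $F_c(u)>\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turns}]
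At a turning direction, the range $D_p(u,G(u))$ passes through $p$ and two sites $q,r$ of distinct colors. It contains none of the colors of these three sites, and it contains at most $k-1$ other colors. For fixed $p$, distinct directions give distinct ranges.

Suppose that $p,q,r$ have three distinct colors. Then $F_0(u)<G(u)=K(u)$, and exactly two colors attain $K(u)$. So the range contains $k-2$ or $k-1$ colors. By Theorem~\ref{thm:bop} there are at most $4k(n-k)$ such ranges, and each is counted by at most three sites.

Otherwise the range is bichromatic, and it is counted only by its two sites of equal color. Lemma~\ref{lem:cs} bounds the number of these ranges by both $2e(k+1)n\le12kn$ and $2n(n-k)$. The total is therefore at most $12k(n-k)+24n\hat k\le36n\hat k$.
\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:main}}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
We omit the argument $u$. Call a color $c$ \emph{exact} if $\tF_c=F_c$. Fix $c\neq\chi(p)$ with $F_c\ge\theta$, and let $A$ be the union of the buckets of $\chi(p)$ and $c$.

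Consider a color $c'\in A\setminus\{\chi(p)\}$ with $F_{c'}\ge\theta$, and suppose that at most $2t$ colors of $A\setminus\{\chi(p)\}$ have a strictly larger value. Let $q\in P_{c'}$ attain $F_{c'}$. The range $D_p(u,F_{c'})$ passes through $p$ and $q$. It does not contain $c'$, and it does not contain $\chi(p)$ because $F_{c'}\ge F_0$. It contains at most $2t$ colors of $A$. Thus $\{p,q\}$ is a $2t$-shallow pair of $A$, so $q\in L_p$ and $c'$ is exact.

If at most $2t$ colors of $A\setminus\{\chi(p)\}$ have value larger than $F_c$, this shows that $c$ is exact. Otherwise, take the $2t+1$ such colors with the largest values, breaking ties arbitrarily. Each of them is exact by the preceding paragraph, and each has value larger than $\theta$. They lie in at most two buckets, which contradicts the hypothesis.

For the last assertion, recall that $\tF_c\le F_c$ and $\tF_0=F_0$. Hence the computed and true families agree on all values that are at least $\theta$. For either family, the level equals $\theta$ exactly when two conditions hold:
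\begin{itemize}
\item at most $k-1$ values exceed $\theta$;
\item either $\theta=F_0$, or at least $k$ values are at least $\theta$.
\end{itemize}
So if one level equals $\theta$, then so does the other, and the colors above them are the same.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
\emph{Lists.} Every site takes part in $b$ of the sets $B_i\cup B_j$ with $i\le j$. By Lemmas~\ref{lem:cs} and~\ref{lem:list}, the lists have total size $O(btn)$. They are computed in $O(bn(t^2+\log n))$ expected time, or in $O(bnt^2\log n)$ worst-case time.

\emph{The sweep.} Fix $p$. We treat the two open half circles $u\propto(s,1)$ and $u\propto(s,-1)$, $s\in\mathbb R$, separately. The two remaining directions follow by continuity. After multiplication by $\sqrt{1+s^2}$, every $f_q$ is a linear function of $s$.

For each color occurring in $L_p$, we compute the upper envelope of its lines. We sort all breakpoints of these envelopes, and we sort the colors by their values at $s=-\infty$. This takes $O(|L_p|\log n)$ time.

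During the sweep we maintain the color that attains $\tG$, the set $\tX$ of colors above it, and the set of colors below it. The own color $\chi(p)$ is never above the level. We store the current lines of the two sets in two structures from Theorem~\ref{thm:bj}, and we keep the counters $|\tX\cap B_i|$. The next event is the earliest of the following:
\begin{itemize}
\item a breakpoint, at which one color replaces its current line;
\item a crossing of the level line with the lower envelope of the upper set, or with the upper envelope of the lower set.
\end{itemize}
By general position, exactly two colors meet at a crossing, and neither has a breakpoint there. Let $c_1$ be the higher of the two just after the crossing, let $c_2$ be the lower, and let $a$ be the number of colors above both. If $c_1=\chi(p)$ or $a=k-1$, then $c_1$ attains the level and $c_2$ goes below it. Otherwise $c_2$ attains the level and $c_1$ goes above it. Each event takes $O(1)$ updates and queries, and hence $O(\log n)$ amortized time.

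\emph{Correctness.} On each interval between events that passes the failure test, Lemma~\ref{lem:cert} with $\theta=\tG(u)$ gives $\tG=G$ and $\tX=X$. So a successful run computes the true levels, and the partition is $t$-good. Conversely, suppose the partition is $t$-good. Since $\tF_c\le F_c$, the lemma applies with $\theta=G(u)$ at every $u$. It gives $\tG=G$ and $\tX=X$, so the algorithm does not fail.

\emph{Time.} Consider any crossing that is processed, including one that causes failure. At its direction $u$, the set $\tX(u)$ is contained in the set from the preceding interval, which passed the test. By Lemma~\ref{lem:cert}, $\tG(u)=G(u)$ and both crossing colors have their true values. Thus $u$ is a true turning direction. By Lemma~\ref{lem:turns}, there are $O(nk)$ crossings in all, whatever the partition. There are $O(btn)$ breakpoints. The sweeps therefore take $O((bt+k)n\log n)$ time.

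Finally, consider a piece of a level on which $G=K$, given by a site $q$. After splitting it where $G=0$, Lemma~\ref{lem:edges} maps it to portions of the bisector of $p$ and $q$. We remove duplicates, join portions that continue across $u=\pm(1,0)$, and assemble the two subdivisions by a standard plane sweep. This stays within the same time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand} for $k\le n/2$]
If $k\le\log n$, use one bucket and $t=k$. This partition is $t$-good, and Lemma~\ref{lem:main} gives expected time $O(nk\log n)$.

Otherwise, put $b=\lceil k/\log n\rceil$ and $t=\lceil5\log n\rceil+7$. Assign each color to a uniformly random bucket, independently, and discard empty buckets. By Lemma~\ref{lem:turns}, there is a family of at most $37n^2$ sets, each of size less than $k$, such that every $X_p(u)$ is contained in one of them. This family does not depend on the partition.

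Fix one of these sets and one bucket, and let $Z$ be the size of their intersection. Then
\[
\mathbb E[2^Z]\le(1+1/b)^k\le e^{\log n}\le n^{3/2}.
\]
By Markov's inequality and a union bound, the partition fails to be $t$-good with probability at most $37n^2\cdot b\cdot n^{3/2}2^{-t}<1/2$.

We repeat with fresh partitions until Algorithm~\ref{alg:main} succeeds. Since $bt=O(k)$ and $bt^2=O(k\log n)$, each attempt takes $O(nk\log n)$ expected time. The expected number of attempts is at most two.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:det}}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
All colors and levels in this proof refer to $A$ and to order $j$.

\emph{Balancing the known sets.} List the distinct consecutive values of $X_p$ met by the sweeps, one site after another, as $S_1,\dots,S_M$. Each site contributes at most two more sets than it has turning directions. Lemma~\ref{lem:turns} and $\min\{j,n_A-j\}\le n/2$ give $M=O(jn_A)$ and $M\le37n^2$. Each half sweep starts with fewer than $j$ colors, and each crossing changes at most two memberships. So the indices at which a color occurs form a union of intervals, and there are $O(jn_A)$ intervals over all colors.

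We assign colors to parts one at a time by the method of conditional expectations \cite{Rag88}. Let $a(\sigma,i)$ count the colors of $S_\sigma$ already assigned to part $i$, and let $r(\sigma)$ count its unassigned colors. Put
\[
W(\sigma,i)=2^{a(\sigma,i)}(1+1/g)^{r(\sigma)},\qquad
\Phi=\sum_{\sigma,i}W(\sigma,i).
\]
Initially $\Phi\le gMe^{j/g}$. Assigning the next color $c$ to a uniformly random part leaves $\Phi$ unchanged in expectation. The choice that minimizes $\Phi$ is the part $i$ that minimizes $\sum_{\sigma:c\in S_\sigma}W(\sigma,i)$, and we take that part. Thus $\Phi$ never increases, and at the end
\[
a(\sigma,i)\le2j/g+\log(37gn^2)\qquad\text{for all }\sigma,i.
\]
For each $i$, store $W(\cdot,i)$ in a segment tree that supports interval sums and interval multiplication in $O(\log n)$ time. The total time is $O(gjn_A\log n)$.

\emph{Larger ranges.} It remains to show that, apart from at most $\Delta+1$ colors, the colors of a range $D$ with at most $j+\Delta$ colors lie in a single $S_\sigma$. Write
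\[
D=\{x:\varphi(x)>\gamma\},\qquad \varphi(x)=a\|x\|^2+\langle w,x\rangle.
\]
Raise $\gamma$ slightly and then perturb $a$ and $w$, without changing the sites in $D$. We may thus assume that $\varphi$ takes distinct values on the sites and has nonzero gradient at each of them.

Order the colors by decreasing $\max_{P_c}\varphi$. The colors of $D$ form a prefix of length at most $j+\Delta$. Let $p$ maximize $\varphi$ in the $j$-th color. Then $\{x:\varphi(x)>\varphi(p)\}$ is a range $D_p(u,\kappa)$ that contains exactly the first $j-1$ colors. Hence $F_0(u)\le\kappa$ and $K(u)\le\kappa$, so $G(u)\le\kappa$. The first $j-1$ colors therefore belong to $X_p(u)$, which is contained in some $S_\sigma$. At most $\Delta+1$ colors of $D$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det} for $k\le n/2$]
If $k<\lambda$, run Algorithm~\ref{alg:main} with one bucket and threshold $k$. This takes $O(k^2n\log n)=O(nk\log^2n)$ time. Assume now that $k\ge\lambda$. We call $\textsc{Balance}([m],k)$ and pass its partition to Algorithm~\ref{alg:main}. Every call has $\ell\ge\lambda$, because $\ell>t$ implies $\ell'\ge5\lambda$.

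\emph{Correctness.} Both base cases return an $(\ell,t)$-balanced partition. In the recursive case, we show that $\Pi$ is $(j,t)$-balanced whenever the loop condition is tested. This holds at first because $\Delta\le\ell'$.

Suppose it holds at the start of an iteration. Then $j<\ell<|A|$, and Algorithm~\ref{alg:main} succeeds at order $j$. Since $\ell/g>\lambda\ge2$, Lemma~\ref{lem:split} shows that a range with at most $j+\Delta$ colors of $A$ has at most
\[
2\ell/g+\lambda+\Delta+1\le4\ell/g+2\le5\ell/g
\]
colors in each $A_i$. This count is an integer, so it is at most $\ell'$. By induction, the range has at most $t$ colors in each bucket returned for $A_i$. The invariant is preserved.

\emph{Number of buckets.} Let $h=h(\ell)$ be the number of applications of $\ell\mapsto\lfloor5\ell/g\rfloor$ needed to reach a value at most $t$. The choice of $g$ gives $h(k)\le\lceil\sqrt{\log k}\rceil$.

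Every partition formed by a call with parameter $\ell$ has at most $2\cdot5^h\ell/\lambda$ buckets. This is immediate in the base cases. In the recursive case, induction gives at most
\[
g\cdot2\cdot5^{h-1}\ell'/\lambda\le2\cdot5^h\ell/\lambda.
\]

\emph{Time.} Put $Q=g^2\log^2n$. By Lemmas~\ref{lem:main} and~\ref{lem:split}, one iteration takes $O(n_A5^h\ell Q)$ time outside its recursive calls. Counting the initial call, there are at most $g$ rounds of recursive calls, and the calls of one round have disjoint site sets. So the time per site satisfies
\[
\tau(\ell)\le g\,\tau(\ell')+O(g\,5^h\ell Q).
\]
Since $g\ell'\le5\ell$, induction gives $\tau(\ell)=O((h+1)\,g\,5^h\ell Q)$. Thus
\[
n\,\tau(k)=nk\,2^{O(\sqrt{\log k})}\log^2n.
\]
The final run of Algorithm~\ref{alg:main} obeys the same bound.
\end{proof}

\section{Algorithms for Large Orders}\label{app:large}

We complete the proofs of Theorems~\ref{thm:rand} and~\ref{thm:det}. Suppose that $k>n/2$, and put $k'=n-k=\hat k$.

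Temporarily give all sites distinct colors, and run the randomized or deterministic algorithm at order $k'$. Keep the lists $L_p$ of the successful run. By Lemma~\ref{lem:cert}, $L_p$ contains every site $q$ for which $f_q(u)$ is at least the $k'$-th largest value in some direction $u$. Since $f_q(-u)=-f_q(u)$, it also contains every site whose value is at most the $k'$-th smallest in some direction.

Now restore the original colors, and compute $F_0$ as in line~\ref{line:own} of Algorithm~\ref{alg:main}. For $c\ne\chi(p)$, define
\[
F^*_c=\begin{cases}F_c&\text{if }P_c\subseteq L_p,\\ +\infty&\text{otherwise.}\end{cases}
\]
The colors with finite $F_c^*$ can be identified in $O(|L_p|)$ time.

\begin{lemma}
For every $u$, the $k$-th largest of the values $F^*_c(u)$ equals $K(u)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the $k'$-th smallest of the $n-1$ values $f_q(u)$. At most $n-1-k'=k-1$ sites have a larger value, so $K(u)\le\theta$. If $F_c(u)\le K(u)$, then every site of color $c$ has value at most $\theta$ and lies in $L_p$. Hence $F_c^*(u)=F_c(u)$. Every other color has $F_c^*(u)\ge F_c(u)>K(u)$.
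\end{proof}

We run the sweep from the proof of Lemma~\ref{lem:main} on $F_0$ and the functions $F^*_c$, without the failure test. Colors with value $+\infty$ are not stored. They only add to the count of colors above the level.

By the lemma, this sweep computes $G$. Every finite function has its true value, so every crossing is a true turning direction. By Lemma~\ref{lem:turns}, the sweeps take
\[
O\Big(\big(n\hat k+\textstyle\sum_p|L_p|\big)\log n\Big)
\]
time. This is within the bound for the run at order $k'$, which proves both theorems. \qed

\section{Color Voronoi Diagrams with Convex Distance Functions}\label{app:convex}

Let $C$ be a compact, strictly convex set with smooth boundary and with the origin in its interior. The distance from $x$ to a site $p$ is $\min\{\rho\ge0:p\in x+\rho C\}$. We assume that $C$ has constant description complexity, so that geometric operations on a constant number of sites take constant time. General position now means that no three sites are collinear and no four lie on the boundary of a homothet of $C$.

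\begin{theorem}\label{thm:convex}
Under this distance function, a Las Vegas algorithm constructs $\CVD_k$ and $\MCVD_k$ in $O(k(n-k)\alpha(n)\log^2n)$ expected time.
\end{theorem}

\begin{proof}
For $\kappa>0$, let $D_p(u,\kappa)$ be the interior of the homothet of $C$ with ratio $1/\kappa$ that has $p$ on its boundary and inner normal $u$ there. For $\kappa<0$, let it be the complement of the closure of $D_p(-u,-\kappa)$. For $\kappa=0$, use the same halfplane as before. These sets are the ranges.

For fixed $u$, the ranges are nested. By smoothness and strict convexity, each $q\ne p$ lies on the boundary of exactly one of them. Let $f_q(u)$ be the corresponding value of $\kappa$. Then $f_q$ is continuous and odd, it vanishes only when $u\perp q-p$, and $q\in D_p(u,\kappa)$ exactly when $f_q(u)>\kappa$.

Three sites lie on the boundary of at most one homothet of $C$ \cite{IKLM95}. So for $q\ne r$, the odd function $f_q-f_r$ vanishes at exactly one antipodal pair of directions, and it changes sign there.

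Theorem~\ref{thm:bop} applies to this distance function. With $j=1$ and distinct colors, it again bounds the number of empty ranges through three of $s$ sites by $2s-4$. The nearest and farthest diagrams have $O(s)$ edges, so $O(s)$ pairs lie on empty ranges. These are all the geometric facts used in Appendices~\ref{app:rand} and~\ref{app:large}, apart from the linearity of $f_q$ in the implementation of the sweep.

On an open half circle, any two functions $f_q$ cross at most once. Thus the envelope of each color has linear size and is computed by divide and conquer in $O(|L_p|\log n)$ total time. We replace the two structures of Theorem~\ref{thm:bj} by kinetic tournaments \cite{BGH99}. Each uses a fixed balanced tree whose leaves are the colors occurring in $L_p$. A leaf is active while its color belongs to the corresponding set. The two root winners are compared with the level to detect crossings.

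Let $E_p$ be $|L_p|$ plus the number of crossings processed for $p$. The active portions of the leaves form $O(E_p)$ arcs, any two of which cross at most once. The envelope of $s$ such arcs has $O(s\alpha(s))$ pieces \cite{SA95}. So the winners change $O(E_p\alpha(n))$ times at each of the $O(\log n)$ depths of a tree. Each change causes $O(1)$ priority queue operations.

The sweep for $p$ therefore takes $O(E_p\alpha(n)\log^2n)$ time. In each attempt $\sum_pE_p=O(n\hat k)$, and the theorem follows.
\end{proof}

\end{document}
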